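\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On the Multiple Packing Densities of Convex Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sriamorn proved that the $k$-fold translative and lattice packing densities of a triangle both equal $\frac{2k^2}{2k+1}$. We show that every convex disk $K$ satisfies $\delta_T^k(K)\leq\frac{k^2}{k+\sigma}$, where $\sigma=\frac{|K-K|}{4|K|}-1$. This is best possible for every $k$ and every value of $\sigma$, since lattice packings of all triangles and trapezoids attain it. A stronger form of the inequality also contains Rogers' theorem on translative packings and G.~Fejes T\'oth's bound for multiple circle packings. On the other hand, for every sufficiently large $k$ there is a convex quadrilateral $Q$ with $\delta_T^k(Q)>\delta_L^k(Q)$.
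\end{abstract}

\section{Introduction}
A \emph{convex disk} $K$ is a compact convex subset of $\mathbb{R}^2$ with interior points, and $|K|$ is its area. Convex disks contained in a set $D$ form a \emph{$k$-fold packing} of $D$ if no $k+1$ of them have a common interior point. Write $M(K,k,l)$ for the largest number of translates of $K$ that form a $k$-fold packing of a square of side $l$. The \emph{$k$-fold translative packing density} of $K$ is
$$\delta_T^k(K)=\limsup_{l\rightarrow\infty}\frac{M(K,k,l)|K|}{l^2}.$$
The \emph{$k$-fold lattice packing density} $\delta_L^k(K)$ is the supremum of $|K|/\det\Lambda$ over the lattices $\Lambda$ for which $K+\Lambda$ is a $k$-fold packing of the plane. Both densities are affine invariants, and $\delta_L^k(K)\leq\delta_T^k(K)\leq k$.

Let $A(K,n)$ be the least area of a convex polygon with at most $n$ sides containing $K$. By the work of Rogers \cite{rogers} and L.~Fejes T\'oth \cite{lfejes},
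\begin{equation}\label{one_fold}
\delta_T^1(K)=\delta_L^1(K)=\frac{|K|}{A(\frac12(K-K),6)}.
\end{equation}
Much less is known when $k\geq2$. For the circle $B^2$, Heppes \cite{heppes} found a double packing that is denser than all double lattice packings, and G.~Fejes T\'oth \cite{gfejes} proved
\begin{equation}\label{circle}
\delta_T^k(B^2)\leq\frac{\pi}{6}\cot\frac{\pi}{6k}.
\end{equation}
For a triangle $T$, Sriamorn determined first the lattice density \cite{sriamorn} and then the translative density \cite{sriamorn2}:
\begin{equation}\label{triangle}
\delta_T^k(T)=\delta_L^k(T)=\frac{2k^2}{2k+1}.
\end{equation}

We will see that (\ref{triangle}) is the extreme case of a sharp inequality for all convex disks. Put
$$\Delta(K)=\tfrac14|K-K|-|K|,\qquad \sigma(K)=\frac{\Delta(K)}{|K|}.$$
The Brunn--Minkowski and Rogers--Shephard \cite{rs} inequalities say that $0\leq\sigma(K)\leq\frac12$. The value $0$ belongs to the centrally symmetric disks and the value $\frac12$ to the triangles.

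\begin{thm}\label{main_thm}
For every convex disk $K$ and every positive integer $k$,
\begin{equation}\label{main_ineq}
\delta_T^k(K)\leq\frac{k^2}{k+\sigma(K)}.
\end{equation}
If $K$ is a trapezoid with parallel sides of lengths $0\leq a\leq b$, and $\tau=\frac{b-a}{b+a}$, then $\sigma(K)=\tau/2$ and
$$\delta_T^k(K)=\delta_L^k(K)=\frac{2k^2}{2k+\tau}.$$
\end{thm}

Thus (\ref{main_ineq}) is attained for every $k$ and every possible value of $\sigma$, and the case $a=0$ is (\ref{triangle}). The inequality has two stronger forms. The first takes more of the shape of $K$ into account.

\begin{thm}\label{polygon_thm}
Let $K$ be a convex disk and $L=(1-\frac1{2k})K+\frac1{2k}(-K)$. Then
$$\delta_T^k(K)\leq\frac{k|K|}{|K|+\frac1k\Delta(K)+\big(A(L,6k)-|L|\big)}.$$
\end{thm}

For $k=1$ this is the sharp bound (\ref{one_fold}). For centrally symmetric $K$ it reads $\delta_T^k(K)\leq k|K|/A(K,6k)$, which for the circle is (\ref{circle}). The second form allows the disks to have different sizes.

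\begin{thm}\label{homothet_thm}
Let $K$ be a convex disk and $\lambda_1,\ldots,\lambda_N>0$. If translates of $\lambda_1K,\ldots,\lambda_NK$ form a $k$-fold packing of a square $D$, then
$$|K|\sum_{i=1}^N\lambda_i^2+\frac{\Delta(K)}{k(N+1)}\Big(\sum_{i=1}^N\lambda_i\Big)^2\leq k|D|.$$
\end{thm}

In view of (\ref{one_fold}) and Theorem \ref{main_thm}, one might expect lattices to be optimal for all convex quadrilaterals. This is false.

\begin{thm}\label{quad_thm}
For every sufficiently large $k$, and also for $k=11$, there are convex quadrilaterals $Q$ arbitrarily close to a square with $\delta_T^k(Q)>\delta_L^k(Q)$.
\end{thm}

We do not determine the least $k$ for which such a quadrilateral exists, nor all cases of equality in (\ref{main_ineq}).

The proof of (\ref{triangle}) in \cite{sriamorn2} encloses each triangle in a stair polygon and bounds the average number of steps. We also combine a count with a convexity argument, but we count pieces of the unused space. For $N$ polygons forming a $k$-fold packing of a square, the steps are as follows.
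\begin{itemize}
\item The unused space, taken with multiplicity, can be assembled into a flat surface with at most $2(k-1)N+4k$ convex corners (Section \ref{key_section}).
\item This surface can be cut into at most $2k(N+1)$ pseudo-triangles (Lemma \ref{cutting} and (\ref{counts})).
\item Wirtinger's inequality, applied to each pseudo-triangle, yields an area inequality (Lemma \ref{area_lemma}) from which all our upper bounds for $\delta_T^k$ follow.
\end{itemize}
The decomposition of the space between \emph{disjoint} convex disks into pseudo-triangles is due to Pocchiola and Vegter \cite{pv}, and cutting along shortest paths is a standard way to obtain such decompositions; see \cite{rss}. The expression of $\Delta(K)$ through the odd part of the support function is known from the theory of the middle hedgehog; see \cite{schneider,zwierzynski}. Our packings of trapezoids extend the stair polygon tilings of \cite{sriamorn}.

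\section{Generic $k$-Fold Packings}
Let $D=[-l/2,l/2]^2$. We call a family of convex polygons $K_1,\ldots,K_N$ a \emph{generic} $k$-fold packing of $D$ if
\begin{enumerate}[(a)]
\item the polygons lie in the interior of $D$, and no point belongs to $k+1$ of them;
\item any two boundaries meet in at most two points, each of these is a transversal \emph{crossing} in the relative interiors of two sides, and no three boundaries have a common point;
\item all vertices and crossings have different $x$-coordinates.
\end{enumerate}
The following reduction is similar to the shrinking argument in \cite[Section 2]{sriamorn2}.

\begin{lem}\label{generic}
Let $\{\lambda_iK+v_i\}$, $\lambda_i>0$, be a finite $k$-fold packing of $D$. Then there are convex polygons $P$ arbitrarily close to $K$, and vectors $v_i'$, such that $\{\lambda_iP+v_i'\}$ is a generic $k$-fold packing of $D$.
\end{lem}
\begin{proof}
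Replace $K$ by a nearby polygon in its interior. Then (a) holds, and by compactness it survives small perturbations. After suitable small translations, no vertex lies on another boundary and no three boundaries meet. It is well known that the boundaries of two positive homothets of a convex disk intersect in at most two connected components, so (b) holds. A small rotation of the whole family gives (c).
\end{proof}

In a generic packing, the leftmost and rightmost vertices of a polygon will be called its \emph{ends}. They divide its boundary into an upper and a lower arc. For an end $p$, let $d(p)$ be the number of other polygons containing $p$.

\begin{lem}\label{crossings}
The number of crossings of two upper arcs or of two lower arcs is at most $\sum_p d(p)$, where $p$ runs through the $2N$ ends.
\end{lem}
\begin{proof}
Let $z$ be such a crossing. The vertical chords of the two polygons through $z$ start at $z$ in the same direction, and by (c) their lengths differ. Let $P$ be the polygon with the shorter chord and $P'$ the other one. By (b), $\partial P\cap P'$ is an arc from $z$ to the second crossing $z'$ of these polygons, and it passes through the other endpoint of the shorter chord. The part of this arc between the two endpoints of the chord contains exactly one end $p$ of $P$. Assign the pair $(p,P')$ to $z$.

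We have $p\in P'$. Moreover, $z'$ and $p$ lie on opposite sides of the chord, so $z$ is horizontally closer to $p$ than $z'$ is. Hence $(p,P')$ determines $z$.
\end{proof}

\section{Support Functions and Pseudo-Triangles}
Write $h_K(\theta)=\max_{x\in K}\langle x,(\cos\theta,\sin\theta)\rangle$, and $h_p=h_{\{p\}}$ for a point $p$. For a Lipschitz function $g$ on $\mathbb{R}/2\pi\mathbb{Z}$, put
$$F(g)=\frac12\int_0^{2\pi}(g^2-g'^2)\,d\theta.$$
We recall that $F(h_K)=|K|$ and $F(g+h_p)=F(g)$. We call $g$ \emph{odd} if $g(\theta+\pi)=-g(\theta)$. An odd function has mean zero, so Wirtinger's inequality gives
\begin{equation}\label{wirtinger}
W(g):=-F(g)\geq0\qquad\text{for odd }g.
\end{equation}
The function $h_K$ is the sum of the $\pi$-periodic function $h_{(K-K)/2}$ and the odd function $\omega_K=\frac12(h_K-h_{-K})$, and these are orthogonal with respect to $F$. Therefore $W(\omega_K)=\Delta(K)$, and for real $\lambda,t$,
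\begin{equation}\label{F_formula}
F(\lambda h_K-t\omega_K)=\lambda^2|K|+(2\lambda t-t^2)\Delta(K).
\end{equation}

By a \emph{polygonal surface} we mean a compact surface with boundary, possibly disconnected, glued from finitely many plane polygons in such a way that their inclusions define a locally injective map to the plane. Finitely many boundary points are marked as \emph{corners}. Their angles lie in $(0,2\pi)$, and they divide the boundary into straight \emph{sides}. A corner is \emph{convex} if its angle is less than $\pi$.

Suppose that a corner $C$ occupies the directions $[\varphi,\varphi+\gamma]$. Let $\bar\gamma=\gamma$ if $C$ is convex, and $\bar\gamma=\gamma-\pi$ otherwise. The \emph{normal arc} of $C$ is
$$J(C)=[\varphi+\tfrac\pi2,\ \varphi+\tfrac\pi2+\bar\gamma]\subset\mathbb{R}/\pi\mathbb{Z}.$$
Its endpoints are the normal directions of the two sides at $C$. If $C$ is the corner outside a convex polygon at a vertex $p$, then $J(C)$ consists of the outer normals of the polygon at $p$, taken modulo $\pi$.

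\begin{defn}
A \emph{pseudo-triangle} is a polygonal surface which is a topological disk and has exactly three convex corners. A \emph{diagonal} of a polygonal surface is a segment that joins two corners through the interior and, at each non-convex endpoint, leaves an angle of at least $\pi$ on one side.
\end{defn}

A cut along a diagonal increases the number of convex corners by two. At each endpoint, it divides the normal arc into two subarcs at the normal direction of the diagonal.

\begin{lem}\label{cutting}
Every polygonal surface can be divided into pseudo-triangles by successive cuts along diagonals.
\end{lem}
\begin{proof}
Only finitely many segments in the surface join two corners, so we may cut until no diagonal remains. Consider a component of the resulting surface. It has at least three convex corners, because there is one over each vertex of the convex hull of its image in the plane. Fix a convex corner $C$.

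For each convex corner $C'$ of the component and each homotopy class of paths from $C$ to $C'$, take a shortest path in the class. It is straight in the interior. Wherever it passes through a boundary point, its two directions enclose an angle of at least $\pi$ in the surface. If the path met the interior, it would therefore contain a diagonal. So it lies in the boundary, and it neither turns back nor passes through a convex corner. There are at most three such paths: the constant one, and those following the boundary in either direction to the first convex corner. Hence the component has exactly three convex corners and is simply connected.
\end{proof}

If $g_C$ is an odd Lipschitz function on the set of directions lying over $J(C)$, we put
$$E(C)=\frac12\int_{J(C)}(g_C'^2-g_C^2)\,d\theta.$$
The integrand is well defined modulo $\pi$.

\begin{lem}\label{positive}
Let such a function $g_C$ be given at every corner $C$ of a pseudo-triangle. Suppose that the functions at the two endpoints of each side agree at the normal directions of that side. Then $\sum_CE(C)\geq0$.
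\end{lem}
\begin{proof}
If there are $m$ corners, their angles add up to $(m-2)\pi$, and $m-3$ of them are non-convex. So the normal arcs have total length $\pi$. If a side runs from $C$ to $C'$ with the surface on its left, then $J(C)$ begins where $J(C')$ ends. Thus the arcs, in cyclic order, go exactly once around $\mathbb{R}/\pi\mathbb{Z}$. The functions $g_C$ fit together into an odd Lipschitz function $g$, and $\sum_CE(C)=\frac12W(g)\geq0$ by (\ref{wirtinger}).
\end{proof}

\section{The Construction of the Surface $G$}\label{key_section}
Throughout this section, $\{K_1,\ldots,K_N\}$ is a generic $k$-fold packing of $D$.

We move a vertical line across $D$ from left to right. The \emph{floors} on this line are the upper arcs that it meets, together with $k$ ordered copies of the bottom side of $D$. The \emph{ceilings} are the lower arcs that it meets, together with $k$ ordered copies of the top side. A \emph{matching} is a bijection from the floors to the ceilings. It is \emph{admissible} if each floor lies below its ceiling. A matched pair \emph{spans} the points that lie above its floor and below its ceiling.

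If a point of the line is on no boundary and lies in $j$ polygons, then the floors below it outnumber the ceilings below it by $k-j\geq0$. Hence the order-preserving matching $\mu_0$ is admissible, and every admissible matching has exactly $k-j$ pairs spanning this point.

An \emph{exchange} replaces two pairs $(f,c),(f',c')$ by $(f,c'),(f',c)$. Let $\dist(\mu,\mu')$ be the least number of exchanges that turn one matching into another. It equals the number of floors minus the number of cycles of the permutation $\mu'^{-1}\mu$. In particular, an exchange in $\mu$ between two floors of the same cycle lowers the distance by one.

\begin{lem}\label{repair}
Suppose that a matching $\mu$ has a pair $(f,c)$ with $f$ above $c$, and let $y$ be a point between them. Then $\mu$ has a pair $(f',c')$ spanning $y$ whose exchange with $(f,c)$ lowers $\dist(\mu,\mu_0)$ by one.
\end{lem}
\begin{proof}
Let $\Phi$ be the cycle of $\mu_0^{-1}\mu$ containing $f$, so that $\mu(\Phi)=\mu_0(\Phi)$. As $\mu_0$ is admissible, the number of floors of $\Phi$ below $y$ minus the number of ceilings of $\mu(\Phi)$ below $y$ is non-negative. The pair $(f,c)$ contributes $-1$ to this difference. So another pair $(f',c')$ of $\mu$, with $f'\in\Phi$, contributes $+1$.
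\end{proof}

During the sweep we maintain an admissible matching $\mu$. Initially $\mu=\mu_0$, and $\mu$ changes only in the following situations.
\begin{enumerate}[(i)]
\item Just after a left end, a new floor $f$ lies immediately above a new ceiling $c$. We add the pair $(f,c)$ and make the exchange of Lemma \ref{repair}.
\item Just before a right end, where a floor $f$ and a ceiling $c$ terminate, $\mu$ has pairs $(f',c)$ and $(f,c')$. We exchange them and delete $(f,c)$.
\item Just after a floor has crossed the ceiling matched to it, we make the exchange of Lemma \ref{repair}. Such a crossing is called a \emph{switch}.
\end{enumerate}
Each operation leaves $\mu$ admissible, since in (i) and (iii) no floor or ceiling lies between the two arcs of the inverted pair. Let $s$ be the number of switches.

\begin{lem}\label{switches}
$s\leq2(k-1)N$.
\end{lem}
\begin{proof}
We follow the quantity $\dist(\mu,\mu_0)$, which starts at zero.

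At a left end $p$, first add $(f,c)$ to both matchings. This does not change the distance. To restore the order of $\mu_0$, only this pair and the $k-d(p)$ pairs spanning $p$ have to be rearranged, which takes at most $k-d(p)$ exchanges. The exchange in (i) then lowers the distance by one. The total increase is at most $k-1-d(p)$.

At a right end $p$, first turn $\mu_0$ into the matching that contains $(f,c)$ and preserves the order of the other floors and ceilings. As before, at most $k-d(p)$ exchanges are needed. Now $f'$ and $f$ are in the same cycle, so the exchange in (ii) lowers the distance by one. Deleting the common pair $(f,c)$ has no effect. Again the increase is at most $k-1-d(p)$.

When two floors or two ceilings cross, $\mu_0$ undergoes one exchange. By Lemma \ref{crossings}, these events together add at most $\sum_pd(p)$ to the distance. When a floor and a ceiling cross, $\mu_0$ does not change, and the distance drops by one if the crossing is a switch. The distance is never negative, and so
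$$s\leq\sum_p(k-1-d(p))+\sum_pd(p)=2(k-1)N.\qedhere$$
\end{proof}

The vertical lines through the vertices and crossings divide $D$ into strips. For each strip and each pair of $\mu$ in that strip, take a separate copy of the trapezoid or triangle between its floor and its ceiling. If a pair continues into the next strip, glue its two pieces along their common vertical side.

At a left end or a switch $p$, the piece of $(f',c')$ on the left is glued to the piece of $(f',c)$ below $p$, and to the piece of $(f,c')$ above $p$. At a right end we do the same with left and right interchanged. At a switch, the piece of $(f,c)$ on the left terminates in a tip at $p$, and this tip is not glued to anything.

The result is a polygonal surface $G$. Each of its sides lies in a side of $D$ or of some $K_i$, and its corners are the following.
\begin{itemize}
\item Each vertex of $K_i$ gives one non-convex corner, the outside of $K_i$ at that vertex. For each $i$, their normal arcs have total length $2\pi$.
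\item Each switch gives a convex corner, the tip, and a non-convex corner, the complement of the angle vertically opposite to the tip. Their normal arcs are complementary in $\mathbb{R}/\pi\mathbb{Z}$.
\item Each vertex of $D$ gives $k$ right-angled corners.
\end{itemize}

By Lemma \ref{cutting}, we can cut $G$ along some number $e$ of diagonals into some number $n$ of pseudo-triangles. Adding the lengths of the normal arcs, and counting the convex corners, we obtain
\begin{equation}\label{counts}
n=2N+s+2k,\qquad 3n=s+4k+2e.
\end{equation}
Hence $e=3N+s+k$.

\begin{lem}\label{area_lemma}
There are finite sets $Z_1,\ldots,Z_N\subset\mathbb{R}/2\pi\mathbb{Z}$ with
$$\sum_{i=1}^N\card Z_i\leq6kN+2k$$
that have the following property. If $\psi,g_1,\ldots,g_N$ are Lipschitz functions, $\psi$ is odd, and $g_i=h_{K_i}-\psi$ on $Z_i$ for every $i$, then
$$\sum_{i=1}^NF(g_i)\leq k|D|+\big((k-1)N+k\big)W(\psi).$$
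\end{lem}
\begin{proof}
If a diagonal ends at a vertex of $K_i$, then its line supports $K_i$, and we put the outer normal of this line into $Z_i$. If at least one diagonal ends at a switch $p\in\partial K_i\cap\partial K_j$, we put the outer normals of $K_i$ and $K_j$ at $p$ into $Z_i$ and $Z_j$, respectively. By Lemma \ref{switches},
$$\sum_i\card Z_i\leq2e+s=6N+3s+2k\leq6kN+2k.$$

Given $\psi$ and the $g_i$, we assign odd functions to the corners $C$ of $G$.
\begin{enumerate}[(a)]
\item At a vertex of $K_i$, let $g_C=g_i$ on the outer normals at this vertex, and extend it as an odd function to the opposite directions.
\item At a switch $p\in\partial K_i\cap\partial K_j$, let $\theta_i,\theta_j$ be the two outer normals. They are not parallel, so there is a unique point $q$ with
$$(h_q-\psi)(\theta_i)=g_i(\theta_i),\qquad(h_q-\psi)(\theta_j)=g_j(\theta_j).$$
Let $g_C=h_q-\psi$ for both corners at $p$. If a diagonal ends at $p$, then $\theta_i\in Z_i$ and $\theta_j\in Z_j$, and hence $q=p$.
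\item At a vertex $p$ of $D$, let $g_C=h_p-\psi$.
\end{enumerate}
The corners of the pseudo-triangles inherit these functions by restriction.

We check the hypothesis of Lemma \ref{positive}. For a side lying in $\partial K_i$, with outer normal $\theta$, both endpoints give the value $g_i(\theta)$. For a diagonal or a side of $D$, with normal $\theta$, an endpoint $p$ gives the value $h_p(\theta)-\psi(\theta)$, and this is the same at both endpoints. So the lemma applies to every pseudo-triangle, and the sum of $E(C)$ over all corners of $G$ is non-negative.

In this sum, the vertices of $K_i$ contribute $-F(g_i)$. Each switch contributes $\frac12W(h_q-\psi)=\frac12W(\psi)$. The corner of $D$ at $p=(l/2,l/2)$ has normal arc $[\pi/2,\pi]$, and
$$\frac12\int_{\pi/2}^{\pi}(h_p'^2-h_p^2)\,d\theta=\frac{l^2}4.$$
By symmetry the other corners of $D$ give the same value. Opposite vertices $p$ and $-p$ have the same normal arc, so their mixed terms in $h_p$ and $\psi$ cancel. The four arcs cover $\mathbb{R}/\pi\mathbb{Z}$ twice. Thus the $4k$ corners at the vertices of $D$ contribute $k(|D|+W(\psi))$. Altogether,
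$$\sum_iF(g_i)\leq k|D|+\Big(\frac s2+k\Big)W(\psi).$$
Lemma \ref{switches} and (\ref{wirtinger}) finish the proof.
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{homothet_thm}]
Both $|K|$ and $\Delta(K)$ are continuous in $K$, so by Lemma \ref{generic} we may assume that the packing $\{K_i\}$ is generic. Apply Lemma \ref{area_lemma} with $\psi=t\omega_K$ and $g_i=h_{K_i}-\psi$. By (\ref{F_formula}),
$$|K|\sum_i\lambda_i^2+\Big(2t\sum_i\lambda_i-k(N+1)t^2\Big)\Delta(K)\leq k|D|.$$
Now take $t=\sum_i\lambda_i/(k(N+1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Inequality (\ref{main_ineq}) follows from Theorem \ref{homothet_thm} by taking all $\lambda_i=1$ and letting the square grow.

A trapezoid $K$ is the Minkowski sum of a centrally symmetric set and a triangle of area $\tau|K|$ (a point if $a=b$). A summand symmetric about the origin does not affect $\omega_K$, so $\Delta(K)=\frac12\tau|K|$. It remains to find a suitable lattice.

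Put $t=(b-a)/(2k)$ and $H=a+b+t$. After an affine transformation,
$$K=\{(x,y):0\leq x\leq2k,\ 0\leq y\leq b-tx\}.$$
Then $K$ is contained in the union of the rectangles
$$R_j=[j,j+1]\times[0,b-tj],\qquad j=0,\ldots,2k-1.$$
Let $\Lambda$ be generated by $(1,\frac{H-t}2)$ and $(0,H)$. Subtracting $j(1,\frac{H-t}2)$ moves $R_j$ into the strip $0\leq x\leq1$, with its centre at height $(b-jH)/2$. For $R_j$ and $R_{2k-1-j}$ these centres differ by $H/2$ modulo $H$, and the heights of the two rectangles add up to $2b-(2k-1)t=H$. So each of these $k$ pairs forms a fundamental domain of $\Lambda$. Therefore $K+\Lambda$ is a $k$-fold packing, and its density is
$$\frac{k(a+b)}{H}=\frac{2k^2}{2k+\tau}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{polygon_thm}]
Let $\{K+v_i\}_{i=1}^N$ be a generic $k$-fold packing of $D$, and take $\psi=\omega_K/k$. Then $h_{K+v_i}-\psi=h_{L+v_i}$. Let $P_i$ be the intersection of the supporting half-planes of $L+v_i$ whose outer normals lie in $Z_i$. In Lemma \ref{area_lemma} we may take for $g_i$ the support function of any convex disk between $L+v_i$ and $P_i$. Exhausting $P_i$ by such disks gives
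$$\sum_i|P_i|\leq k|D|+\frac{(k-1)N+k}{k^2}\Delta(K).$$
In particular, every $P_i$ is bounded. So $z_i=\card Z_i\geq3$ and $|P_i|\geq A(L,z_i)$.

Dowker's theorem \cite{dowker} states that the non-increasing sequence $A(L,n)$, $n\geq3$, is convex. With $c=A(L,6k)-A(L,6k+1)\geq0$, it follows that
$$\sum_iA(L,z_i)\geq\sum_i\big(A(L,6k)-c(z_i-6k)\big)\geq NA(L,6k)-2kc.$$
Hence
$$N\Big(A(L,6k)-\frac{k-1}{k^2}\Delta(K)\Big)\leq k|D|+\frac{\Delta(K)}k+2kc.$$
All terms are continuous in $K$, so by Lemma \ref{generic} this holds for every $k$-fold translative packing of $D$ with any convex disk. By (\ref{F_formula}) we have $|L|=|K|+\frac{2k-1}{k^2}\Delta(K)$. Thus the factor of $N$ is the denominator in the theorem, and we let $l\rightarrow\infty$.
\end{proof}

\section{Quadrilaterals Close to a Square}
Fix $\alpha,\beta>0$. For small $\varepsilon>0$, consider the convex quadrilateral
$$Q_\varepsilon=\{(x,y):|x|\leq\tfrac12-\varepsilon\alpha y,\ |y|\leq\tfrac12-\varepsilon\beta x\}.$$
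Its side lines arise from those of the unit square $Q_0$ by small rotations about the midpoints of the sides, so $|Q_\varepsilon|=1+O(\varepsilon^2)$. In the next two lemmas, $k,\alpha,\beta$ are fixed, $\varepsilon\rightarrow0$, and $p,q$ denote positive integers.

\begin{lem}\label{quad_lower}
If $pq=2k$ and one of $p,q$ is odd, then
$$\delta_L^k(Q_\varepsilon)\geq k-\frac\varepsilon2(\alpha p+\beta q)-o(\varepsilon).$$
\end{lem}
\begin{proof}
By symmetry, assume that $p=m$ is odd and $q=2n$, so that $k=mn$. Fix $0<\rho<\frac14$, and let $Q'$ be the image of $Q_\varepsilon$ under $(x,y)\mapsto(m'x,n'y)$, where
$$m'=m\Big(1-\frac{(1+5\rho)\varepsilon\alpha}{2n}\Big),\qquad n'=n\Big(1-\frac{(1+5\rho)\varepsilon\beta}{m}\Big).$$
For small $\varepsilon$, the points of $Q'$ satisfy $|x|<\frac m2+\rho$ and $|y|<\frac n2+\rho$. Also, adding the defining inequalities for two points $(x,y),(x',y')\in Q'$ shows that
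\begin{align}
x'-x=m&\ \Longrightarrow\ y+y'<-\tfrac12-2\rho,\label{vertical}\\
y'-y=n&\ \Longrightarrow\ x+x'<-1-2\rho.\label{horizontal}
\end{align}

Let $X$ be any translate of the lattice generated by $(0,1)$ and $(1,\frac12)$. We claim that $\card(X\cap Q')\leq mn$. This gives a $k$-fold lattice packing of density
$$m'n'|Q_\varepsilon|=k-(1+5\rho)\frac\varepsilon2(\alpha p+\beta q)+O(\varepsilon^2),$$
and the lemma follows because $\rho$ is arbitrary.

Let $x_0$ be the least $x$-coordinate in $X$ exceeding $-\frac m2-\rho$, and $y_0$ the least $y$-coordinate in $X$ exceeding $-\frac n2-\rho$. Then $X\cap Q'$ lies in the rectangle $R=[x_0,x_0+m]\times[y_0,y_0+n]$. The interior of $R$ contains $(m-1)(n-\frac12)$ points of $X$. Since $m$ is odd, one vertical side contains $n+1$ points of $X$, including both its endpoints, and the other contains $n$ points. Each horizontal side contains $\frac{m-1}2$ further points. Let $v$ be the number of points of $X\cap Q'$ on the closed vertical sides, and $w$ the number of its other points on $\partial R$. We have to show that $v+w\leq n+\frac{m-1}2$.

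If both vertical sides meet $X\cap Q'$, then the highest such points on them satisfy $y+y'\geq2y_0+\frac12+(v-2)$, and (\ref{vertical}) gives $v\leq n$. So always $v\leq n+1$, and equality requires both vertices of $R$ that belong to $X$ to lie in $Q'$.

If some closed horizontal side misses $X\cap Q'$, it follows that $v\leq n$ and $w\leq\frac{m-1}2$. Otherwise, let $x,x'$ be the $x$-coordinates of the rightmost points of $X\cap Q'$ on the two horizontal sides. If the left vertices of $R$ belong to $X$, then $x+x'\geq2x_0+2w$, and (\ref{horizontal}) gives $w\leq\frac{m-3}2$. If the right vertices belong to $X$, then $x+x'\geq2x_0+2w-2$, which gives $w\leq\frac{m-1}2$. In this case (\ref{horizontal}) also shows that the right vertices are not both in $Q'$, so $v\leq n$. The claim holds in every case.
\end{proof}

\begin{lem}\label{quad_upper}
$\displaystyle\delta_L^k(Q_\varepsilon)\leq k-\frac\varepsilon2\min_{pq=2k}(\alpha p+\beta q)+o(\varepsilon)$.
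\end{lem}
\begin{proof}
Choose $k$-fold lattice packings $Q_\varepsilon+\Lambda_\varepsilon$ whose densities are within $\varepsilon^2$ of $\delta_L^k(Q_\varepsilon)$. By Lemma \ref{quad_lower}, $\det\Lambda_\varepsilon\rightarrow1/k$. The packing condition bounds the lengths of the nonzero lattice vectors from below. By Mahler's compactness theorem, it suffices to treat a sequence $\varepsilon\rightarrow0$ along which suitable bases of $\Lambda_\varepsilon$ converge to a basis of a lattice $\Lambda$. Then $Q_0+\Lambda$ is a $k$-fold packing of density $k$, so it covers almost every point exactly $k$ times.

Applying the distributional derivative $\partial_x\partial_y$ to this covering identity shows that
$$\Lambda\cup(\Lambda+(1,1))=(\Lambda+(1,0))\cup(\Lambda+(0,1)).$$
We recover the classical fact, due to Furtw\"angler, that $\Lambda$ contains $(1,0)$ or $(0,1)$. By symmetry, assume the latter, and let $(0,1/n)$ be primitive in $\Lambda$. Each column of squares covers a vertical strip $n$ times, so $k=mn$ for an integer $m$. The $x$-coordinates of the points of $\Lambda$ form the group $\frac1m\mathbb{Z}$.

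The vertices of the squares form at most two cosets of $\Lambda$, and their $x$-coordinates lie in $\frac12+\frac1m\mathbb{Z}$. Hence they divide each vertical side into at most $2n$ segments and each horizontal side into at most $m$ segments.

Let $f_\varepsilon$ be $k$ minus the covering multiplicity of $Q_\varepsilon+\Lambda_\varepsilon$. It is non-negative almost everywhere. Consider one of the vertical segments, of length $\ell$. If it lies in $\nu$ right sides of squares, then it also lies in $\nu$ left sides. Remove small neighbourhoods of the finitely many points where horizontal sides meet it, and thicken the rest to thin rectangles, independent of $\varepsilon$. For small $\varepsilon$, the only sides of $Q_\varepsilon+\Lambda_\varepsilon$ that meet these rectangles are the corresponding $\nu$ left and $\nu$ right sides.

The integral of $f_\varepsilon$ across the rectangles at height $y$ is the sum of the $x$-coordinates of these left sides minus the sum for these right sides. This is a single affine function of $y$, with slope $2\nu\varepsilon\alpha$, and it is non-negative at the retained heights. If these heights have measure $\ell'$, the integral of $f_\varepsilon$ over the rectangles is therefore at least $\varepsilon\alpha\nu\ell'^2$. Here $\ell'$ can be taken arbitrarily close to $\ell$.

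Do this for one vertical segment from each class modulo $\Lambda$. A class occurs $\nu$ times in the right side of $Q_0$, so $\sum\nu\ell=1$ and $\sum\nu\leq2n$. By the Cauchy--Schwarz inequality, $\sum\nu\ell^2\geq1/(2n)$. The horizontal segments are treated in the same way, with $\beta$ and $m$ in place of $\alpha$ and $2n$. If all the rectangles are thin enough, they embed disjointly in $\mathbb{R}^2/\Lambda$, and hence in $\mathbb{R}^2/\Lambda_\varepsilon$ for small $\varepsilon$. Consequently
$$k\det\Lambda_\varepsilon-|Q_\varepsilon|=\int_{\mathbb{R}^2/\Lambda_\varepsilon}f_\varepsilon\geq\varepsilon\Big(\frac\alpha{2n}+\frac\beta m\Big)-o(\varepsilon).$$
Division by $\det\Lambda_\varepsilon$ gives the assertion, with $(p,q)=(m,2n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad_thm}]
Superimposing two packings shows that $\delta_T^{i+j}(K)\geq\delta_L^i(K)+\delta_L^j(K)$.

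For $k=11$, take $\alpha=\beta=1$. Lemma \ref{quad_lower}, applied to $(p,q)=(5,4)$ and $(1,2)$, gives $\delta_T^{11}(Q_\varepsilon)\geq11-6\varepsilon-o(\varepsilon)$. Lemma \ref{quad_upper} gives $\delta_L^{11}(Q_\varepsilon)\leq11-\frac{13}2\varepsilon+o(\varepsilon)$.

Now let $k$ be large. The intervals $(4t^2-4t,4t^2+4t)$, for integers $2\leq t\leq\frac12k^{1/6}$, are pairwise disjoint. Since $2k$ has only $k^{o(1)}$ divisors, we can choose $t$ so that its interval contains none of them. Put
$$q_0=4t^2,\qquad\alpha=\frac{q_0}{2k},\qquad\beta=\frac1{q_0}.$$
If $pq=2k$, then $|q-q_0|\geq4t$, so $(q-q_0)^2/q\geq4t/(t+1)\geq\frac83$. Hence
$$\alpha p+\beta q=\frac{q_0}q+\frac q{q_0}=2+\frac{(q-q_0)^2}{qq_0}\geq2+\frac8{3q_0},$$
and Lemma \ref{quad_upper} gives
$$\delta_L^k(Q_\varepsilon)\leq k-\varepsilon\Big(1+\frac4{3q_0}\Big)+o(\varepsilon).$$

Let $p_0$ be the largest odd integer with $p_0q_0\leq2k$, and write $k=\frac12p_0q_0+r$, where $0\leq r<q_0$. Since $q_0^3\leq k$, we have
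$$\alpha p_0+\beta q_0\leq2,\qquad 2r\alpha+\beta\leq\frac2{q_0}.$$
Apply Lemma \ref{quad_lower} to $(p_0,q_0)$ and, if $r>0$, to $(2r,1)$. Superimposing the packings, we get
$$\delta_T^k(Q_\varepsilon)\geq k-\varepsilon\Big(1+\frac1{q_0}\Big)-o(\varepsilon).$$
Thus $\delta_T^k(Q_\varepsilon)>\delta_L^k(Q_\varepsilon)$ for all sufficiently small $\varepsilon>0$.
\end{proof}

\end{document}
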